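# Raising the boundary mean curvature lowers the ADM mass: a sharp estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(M^n,g)$, $n\ge3$, be asymptotically flat with nonnegative scalar curvature, mass $m$, and outer-minimizing boundary $\Sigma$ of mean curvature $H>0$. Let $\mu$ be the mass of the Schwarzschild metric whose horizon has area $|\Sigma|$. For every $\lambda>1$ and $\varepsilon>0$ we construct a metric of the same kind with the same boundary metric, boundary mean curvature exactly $\lambda H$, and mass at most $m-(\lambda^2-1)(\mu-m)+\varepsilon$. The estimate is sharp. It gives a quantitative monotonicity of the Bartnik mass in the mean curvature without assuming that a minimizer exists.

## 1. Introduction

Throughout, $M$ is a connected $n$-manifold, $n\geq 3$, with one end and with compact nonempty boundary $\Sigma$, possibly disconnected. A smooth metric $g$ is *asymptotically flat* if its scalar curvature $R$ is integrable and $g=g_E+O_2(r^{-\tau})$ in a chart at infinity. Here $g_E$ is Euclidean and $\tau>(n-2)/2$. The subscript in $O_k$ or $o_k$ indicates the corresponding decay of $k$ derivatives. We call $g$ *admissible* if moreover $R\ge0$.

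Let $\gamma$ be the induced metric on $\Sigma$, and let $H$ be the mean curvature for the normal pointing into $M$. Put $\omega=|S^{n-1}|$ and
$$
m(g)=\frac1{2(n-1)\omega}\lim_{r\to\infty}\int_{S_r}(\partial_ig_{ij}-\partial_jg_{ii})\frac{x^j}{r},\qquad
\alpha=\frac{n-2}{n-1},\qquad \mu=\frac12\Big(\frac{|\Sigma|_\gamma}{\omega}\Big)^{\alpha}.
$$
For a set $E\subset M$ of finite volume and perimeter, the area of its outer boundary is
$$P_g(E)=|\partial^*E\setminus\Sigma|+|\Sigma\setminus\partial^*E|.$$
We call $g$ *outer-minimizing* if $P_g(E)\ge|\Sigma|$ for all such $E$. This is the usual condition that no hypersurface enclosing $\Sigma$ has smaller area, and it implies $H\ge0$. We call $g$ *strictly* outer-minimizing if in addition equality holds only for null sets $E$.

### Previous results

Miao [M2, Theorem 3.1] assumed that $\gamma$ has positive scalar curvature, that $0<H\le H_*$, and that $H\not\equiv H_*$. He produced an admissible metric with the same $\gamma$, smaller mass, and mean curvature between $H_*-\varepsilon$ and $H_*$. The decrease comes from a contradiction argument and is not estimated.

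The strongest later results I know of are the following, all for $n=3$. See [Mc3] for a survey.

- Anderson and Jauregui [AJ] showed, with no curvature condition on $\gamma$, that a minimizer of the Bartnik mass has $H=H_*$. They deduced a strict monotonicity statement for minimizers, and also showed that minimizers need not exist. They work with a no-horizon condition.
- Jauregui [J2] showed that an extension can be matched exactly, even smoothly, to a given extendable region with an arbitrarily small change of mass. He deduced that the usual boundary conditions give the same Bartnik mass for strictly outer-minimizing extensions.
- McCormick [Mc2] obtained related gluing and continuity results under convexity assumptions.

None of these gives a mass decrease that is uniform along a minimizing sequence.

### New results

**Theorem A.** *Let $g$ be admissible and outer-minimizing, with boundary data $(\gamma,H)$. Let $\lambda>1$, and let $H_*$ be a smooth positive function with $H_*\ge\lambda H$. For every $\varepsilon>0$ there is an admissible, strictly outer-minimizing metric $g_*$ on $M$ with boundary data exactly $(\gamma,H_*)$ and*
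$$
m(g_*)\le m(g)-(\lambda^2-1)\big(\mu-m(g)\big)+\varepsilon. \tag{1.1}
$$

The gain depends only on $\lambda$, $|\Sigma|$ and $m(g)$. Nothing is assumed about the curvature of $\gamma$ or the topology of $\Sigma$, and the proof does not use the positive mass theorem.

For $H>0$, let $m_B(\gamma,H)$ be the infimum of the masses of admissible outer-minimizing extensions with data $(\gamma,H)$. This is the Bartnik mass [B1] with Bray's nondegeneracy condition [Br].

**Corollary B.** *If $H_*\ge\lambda H>0$ and $\lambda>1$, then*
$$
\mu-m_B(\gamma,H_*)\ \ge\ \lambda^2\big(\mu-m_B(\gamma,H)\big). \tag{1.2}
$$
*In particular, $\lambda\mapsto\lambda^{-2}(\mu-m_B(\gamma,\lambda H))$ is nondecreasing. If $-\infty<m_B(\gamma,H)<\mu$, then $m_B(\gamma,H_*)<m_B(\gamma,H)$ whenever $H_*>H$ everywhere.*

Round spheres in Schwarzschild manifolds give equality in (1.2); see §6. Theorem A also yields a quantitative positive mass theorem with corners.

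**Corollary C.** *Let $3\le n\le7$, and let $g$ be admissible and outer-minimizing. Suppose $(\Sigma,\gamma)$ bounds a compact manifold $\Omega$ with nonnegative scalar curvature and outward mean curvature $H_0>H$, and that $\Omega\cup M$ is orientable. Then*
$$
m(g)\ge\mu\Big(1-\max_\Sigma\frac{H^2}{H_0^2}\Big).
$$

The right side has the form of Jauregui's fill-in quasi-local mass [J1]. Compare also the Penrose-like inequalities of [MM], which impose conditions on the scalar curvature of $\gamma$.

Theorem A gives no gain if $m(g)\ge\mu$, and it does not apply if $H_*=H$ somewhere. In those cases I prove only a qualitative statement. It removes both the curvature hypothesis and the $\varepsilon$ from Miao's theorem, by methods close to known ones.

**Theorem D.** *Let $g$ be admissible with $0<H\le H_*$ and $H\not\equiv H_*$, where $H_*$ is smooth. There is an admissible $g_*$ on $M$ with data exactly $(\gamma,H_*)$ and $m(g_*)<m(g)$. If $g$ is strictly outer-minimizing, so is $g_*$.*

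### Method

For a static minimizer with potential $V$, formally differentiating (1.2) at $\lambda=1$ gives
$$\frac1{2(n-1)\omega}\int_\Sigma VH\ge\mu-m.$$
This is McCormick's static Minkowski inequality [Mc1], which he proved by inverse mean curvature flow. That proof suggested the explicit deformation in §3, which stretches any admissible metric in the direction of the flow.

Since the flow need not stay smooth, we use Moser's approximation by $p$-harmonic functions [Mo]. The resulting error in the scalar curvature is a divergence, accompanied by a favorable term with a large coefficient. We remove it by a conformal factor that is almost bounded below by $1$. This lower bound preserves the outer-minimizing condition.

## 2. Perturbation lemmas

Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,\frac13]$ and $\chi=0$ on $[\frac23,\infty)$. Put $c_n=4(n-1)/(n-2)$ and $g[w]=w^{4/(n-2)}g$. Suppose $w>0$ equals $1$ on $\Sigma$, is harmonic near infinity, and tends to $1$ there. Then
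$$
\begin{gathered}
R(g[w])=w^{-\frac{n+2}{n-2}}(Rw-c_n\Delta w),\qquad H(g[w])=H+\tfrac{c_n}2\partial_\nu w,\\
m(g[w])=m(g)-\frac{2}{(n-2)\omega}\lim_{r\to\infty}\int_{S_r}\partial_rw .
\end{gathered}\tag{2.1}
$$

Consider a metric $N^2dx^2+\gamma_x$ whose leaves have unit normal $\nu$, second fundamental form $A$ and mean curvature $h$. The Gauss and second variation formulas give
$$
R=R_{\gamma_x}-2N^{-1}\Delta_{\gamma_x}N-2\nu(h)-h^2-|A|^2. \tag{2.2}
$$
In particular, let $g=dx^2+\gamma_x$ and $g_N=N^2dx^2+\gamma_x$. As in [B2, M2], the leaves have $g_N$-mean curvature $h/N$, and
$$
R(g_N)=N^{-2}R(g)+(1-N^{-2})R_{\gamma_x}-2N^{-1}\Delta_{\gamma_x}N+2N^{-3}h\,\partial_xN. \tag{2.3}
$$

The first three lemmas are variants of known arguments; compare [J2, SY].

**Lemma 2.1 (stability).** *Let $g$ be admissible and strictly outer-minimizing. Let $\mathcal C\cong\Sigma\times[0,d_0]$ be a collar with second coordinate $d$. Let $g_j$ be metrics inducing $\gamma$ on $\Sigma$. Suppose there are a constant $\Lambda$ and numbers $\varepsilon_j\to0$ such that:*

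1. *on $\mathcal C$ we have $\Lambda^{-1}g\le g_j\le\Lambda g$, and the level sets of $d$ have $g_j$-mean curvature in $[\Lambda^{-1},\Lambda]$;*
2. *$g_j\ge(1-\varepsilon_j)g$ outside $\{d<\varepsilon_j\}$.*

*Then $g_j$ is strictly outer-minimizing for large $j$.*

*Proof.* Otherwise, along a subsequence there are sets $E_j$ of positive finite volume with $P_{g_j}(E_j)\le|\Sigma|$. Let $\nu_j$ be the $g_j$-unit normal of the level sets of $d$, and put $E_j'=E_j\cup\{d<\varepsilon_j\}$.

The divergence theorem for $\nu_j$ on $\{d<\varepsilon_j\}\setminus E_j$ gives $P_{g_j}(E'_j)\le P_{g_j}(E_j)+C\varepsilon_j$. Hence $P_g(E_j')\le|\Sigma|+o(1)$, and the isoperimetric inequality bounds the volumes of the $E_j'$. Every subsequential $L^1_{\rm loc}$ limit $E$ has $P_g(E)\le|\Sigma|$, so it is null. Thus $\operatorname{vol}(E_j\cap\mathcal C)\to0$.

Let $\mathcal C_1=\{d\le d_0/2\}$ and $v_j=\operatorname{vol}(E_j\cap\mathcal C\setminus\mathcal C_1)$. Let $\vartheta=e^{-\kappa d}$ on $\mathcal C_1$, let it decrease linearly to $0$ at $d=d_0$, and extend it by zero. For a small fixed $\kappa>0$, we have $\operatorname{div}_{g_j}(\vartheta\nu_j)\ge c>0$ on $\mathcal C_1$, and $\operatorname{div}_{g_j}(\vartheta\nu_j)\ge-C$ on the rest of $\mathcal C$. Therefore
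$$
\begin{aligned}
0\ge P_{g_j}(E_j)-|\Sigma|&\ge\int_{\partial^*E_j\setminus\Sigma}(1-\vartheta)+\int_{E_j}\operatorname{div}_{g_j}(\vartheta\nu_j)\\
&\ge c\,|\partial^*E_j\setminus\mathcal C_1|+c\operatorname{vol}(E_j\cap\mathcal C_1)-Cv_j .
\end{aligned}
$$
Since $v_j\to0$, the relative isoperimetric inequality gives $|\partial^*E_j\setminus\mathcal C_1|\ge cv_j^{(n-1)/n}$. So $v_j=0$ for large $j$, and the other two terms vanish as well. Since $M$ is connected, $E_j$ is null, a contradiction. ∎

**Lemma 2.2 (approximation).** *Let $g$ be admissible with $H\ge0$. Keeping $\gamma$ fixed, and changing the mass and (in $C^0$) the mean curvature arbitrarily little, we can make $H>0$ and arrange whichever one of the following we wish:*

*(a) $R>0$ near $\Sigma$;*

*(b) near infinity, $g=g_E[W]$ with $W$ Euclidean harmonic and $W\to1$.*

*The new metric is admissible. It is strictly outer-minimizing if $g$ is outer-minimizing.*

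*Proof.* (a) Take $f\ge0$ smooth, compactly supported, and positive near $\Sigma$. Solve $\Delta\psi=-f$ with $\psi=0$ on $\Sigma$ and at infinity. Then $\psi>0$ off $\Sigma$, and $\partial_\nu\psi>0$ on $\Sigma$. Use $g[1+\varepsilon\psi]$. This change strictly increases $P(E)$ for every non-null $E$, because such a set has positive perimeter in $M\setminus\Sigma$.

(b) First apply (a). Following Schoen and Yau [SY], for large $\ell$ put
$$g_\ell=\chi(r/\ell)g+(1-\chi(r/\ell))g_E,\qquad c_nf_\ell=R(g_\ell)-\chi(r/\ell)R(g).$$
The function $f_\ell$ is $O(\ell^{-2-\tau})$ and is supported in $\{\ell/3\le r\le2\ell/3\}$. In particular it is small in $L^{n/2}$, so we can solve $\Delta_{g_\ell}w=f_\ell w$ with $w=1$ on $\Sigma$ and at infinity.

The energy estimate gives $\|w-1\|_{L^{2n/(n-2)}}=O(\ell^{(n-2)/2-\tau})$. Rescaled local estimates and the maximum principle then give $\sup|w-1|=O(\ell^{-\tau})$. Hence $w\to1$ smoothly near $\Sigma$. By (2.1), $g_\ell[w]$ is admissible.

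Integrate the expansion $R=\partial_j(\partial_ig_{ij}-\partial_jg_{ii})+O(r^{-2-2\tau})$ for $g_\ell$ over the annulus. This gives $c_n\int f_\ell w\to-2(n-1)\omega\,m(g)$, so $m(g_\ell[w])\to m(g)$ by (2.1). Lemma 2.1 gives the last assertion. ∎

**Lemma 2.3 (exact matching).** *Let $g$ be admissible with $0<H<H_*$. There are admissible metrics with data $(\gamma,H_*)$ and mass arbitrarily close to $m(g)$. They can be taken strictly outer-minimizing if $g$ is outer-minimizing.*

*Proof.* By Lemma 2.2(a), we may assume $R>0$ and $h>0$ on a Gaussian collar $0\le x\le x_0$. Replace $g$ there by $g_N$, where
$$
N=1-(1-H/H_*)\chi(x/\sigma)+K\sigma(1-e^{-x/\sigma})\chi(x/x_0),
$$
with $\sigma<x_0/3$ and $K\sigma\le1$. The boundary mean curvature becomes $H_*$, and the mass is unchanged.

For $x\le\sigma$, the functions $N$, $N^{-1}$ and $\Delta_{\gamma_x}N$ are bounded independently of $K$ and $\sigma$, while $\partial_xN\ge K/e$. So (2.3) is positive there once $K$ is large. Fix such a $K$.

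For $x\ge\sigma$, the function $N$ depends only on $x$, with $0\le N-1\le K\sigma$ and $\partial_xN\ge-CK\sigma$. So (2.3) is positive there for small $\sigma$. Finally, apply Lemma 2.1 as $\sigma\to0$. ∎

**Proof of Theorem D.** Choose a coordinate ball $\{|y|<1\}\subset\Sigma$ with closure in $\{H_*>H\}$. In a Gaussian collar set
$$
\psi=\exp\Big(-\frac1{1-|y|^2}-\frac1{\sigma-x}\Big)\quad\text{for }|y|<1,\ 0\le x<\sigma,
$$
and set $\psi=0$ elsewhere. Then $-\partial_x\psi\ge\sigma^{-2}\psi$. With $q=1-|y|^2$, we also have
$$\Delta_{\gamma_x}\psi=\big((q^{-4}-2q^{-3})|\nabla q|^2+q^{-2}\Delta_{\gamma_x} q\big)\psi\ge-C\psi,$$
where $C$ is independent of $\sigma$. For $N=1-\varepsilon\psi$, formula (2.3) gives
$$R(g_N)\ge R(g)+\varepsilon\psi(c\sigma^{-2}-C).$$
Fix $\sigma$ small, and then $\varepsilon$ small. Then $g_N$ is admissible, $R(g_N)>0$ on $\{\psi>0\}$, and $0<H(g_N)\le H_*$.

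Take a nonzero smooth $f\ge0$ compactly supported in $\{\psi>0\}\setminus\Sigma$. Solve $\Delta_{g_N}v=f$ with $v=0$ on $\Sigma$ and at infinity. By Hopf's lemma, $\partial_\nu v<0$ on $\Sigma$. By Green's formula, the flux of $v$ at infinity is $\int f\phi>0$, where $\phi$ is the harmonic function equal to $0$ on $\Sigma$ and to $1$ at infinity.

For small $\varepsilon'>0$, the metric $g_N[1+\varepsilon'v]$ is therefore admissible, has mass less than $m(g)$, and has mean curvature strictly between $0$ and $H_*$. By Lemma 2.1, both perturbations preserve the strict outer-minimizing property when they are small enough. Now apply Lemma 2.3. ∎

The next lemma will remove the error in the main construction. Its essential feature is the lower bound on the conformal factor.

**Lemma 2.4 (one-sided conformal correction).** *Let $g_j$ be asymptotically flat metrics that are uniformly equivalent to a fixed one and that all coincide on a fixed closed collar of $\Sigma$. Suppose that, with respect to $g_j$,*
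$$
R(g_j)\ge c_n\big(\operatorname{div}Y_j+2|Y_j|^2-e_j\big).
$$
*Assume the vector fields $Y_j$ and functions $e_j$ are smooth, have compact supports disjoint from the collar, and satisfy*
$$\|Y_j\|_{L^2}+\|e_j\|_{L^1}+\|e_j\|_{L^{n/2}}\to0.$$
*Then for large $j$ there are functions $w_j$, equal to $1$ on $\Sigma$, such that $g_j[w_j]$ is admissible and*
$$\inf_M w_j\to1,\qquad m(g_j[w_j])-m(g_j)\to0.$$
*Moreover, $w_j\to1$ smoothly on a smaller collar.*

*Proof.* Drop the index $j$, and put $V=\operatorname{div}Y+2|Y|^2-e$. Then $\int V\to0$. Let $\mathcal D$ be the completion of $C_c^\infty(M\setminus\Sigma)$ in the Dirichlet norm, and write $\|y\|^2=\int(|\nabla y|^2+|Y|^2y^2)$.

The Sobolev inequality holds on $\mathcal D$ with a uniform constant, and $\|e\|_{L^{2n/(n+2)}}\to0$ by interpolation. Integrate by parts and use $s^2-2st+2t^2\ge(s^2+t^2)/3$. For large $j$ and all $y\in\mathcal D$ we get
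$$
\int(|\nabla y|^2+Vy^2)\ge\tfrac14\|y\|^2,\qquad\Big|\int Vy\Big|\le\kappa\|y\|, \tag{2.4}
$$
where $0<\kappa=\kappa_j\to0$.

Choose a smooth convex nonincreasing function $B$ on $\mathbb R$ with $B=0$ on $[1-\kappa,\infty)$ and $B'=-1$ on $(-\infty,1-2\kappa]$. Choose a smooth $K\ge|V|$ with compact support disjoint from the collar. By (2.4), the functional
$$
J(w)=\int\Big(\tfrac12|\nabla w|^2+\tfrac12Vw^2+KB(w)\Big)
$$
is convex and coercive on $1+\mathcal D$. It is also continuous, so it has a minimizer $w$. Since $J(|w|)\le J(w)$, we may take $w\ge0$. The minimizer is smooth and satisfies
$$
-\Delta w+Vw=f,\qquad f:=-KB'(w)\ge0 .
$$
It is harmonic near infinity and tends to $1$ there.

On the set $\{w<1-2\kappa\}$ we have $f=K\ge Vw$, so $w$ is superharmonic there. That set is precompact in $M\setminus\Sigma$, so the minimum principle shows it is empty. Thus $w\ge1-2\kappa$, and $g_j[w]$ is admissible by (2.1).

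Test the equation with $y=w-1$. Since $y\le-\kappa$ wherever $f\ne0$, (2.4) gives
$$\tfrac14\|y\|^2+\kappa\int f\le\kappa\|y\|.$$
Hence $\|y\|\le4\kappa$ and $\int f\le4\kappa$. On the collar, $y$ is harmonic for a fixed metric and vanishes on $\Sigma$, so $y\to0$ smoothly on a smaller collar. Finally, the flux of $w$ at infinity is
$$\int_\Sigma\partial_\nu w+\int V+\int Vy-\int f,$$
which tends to $0$. The statement about the mass follows from (2.1). ∎

## 3. The stretching identity

Let $u$ be a smooth function without critical points on an open subset of a Riemannian $n$-manifold. Put $\nu=\nabla u/|\nabla u|$ and $z=\log|\nabla u|$. Let $A$ be the second fundamental form of the level sets, $\mathring A$ its trace-free part, and $h=\operatorname{div}\nu$ its trace. Let $\nabla^\top$ denote the gradient along the level sets. Then $\nabla_\nu\nu=\nabla^\top z$, and commuting derivatives gives
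$$
\operatorname{div}(\nabla^\top z)-\nu(h)=\operatorname{Ric}(\nu,\nu)+|A|^2. \tag{3.1}
$$

**Lemma 3.1.** *Let $t$ be a smooth function with $\nu(t)=h$; equivalently, $\operatorname{div}(e^{-t}\nu)=0$. Let $Q<1$ and $F$ be smooth functions of $t$ with*
$$F'=\frac{Q}{(n-1)(1-Q)}.$$
*Put $b=-\frac12\log(1-Q)$, $G=b+(n-1)F$, and*
$$
\bar g=g+\frac{Q}{1-Q}\,\nu^\flat\otimes\nu^\flat,\qquad\tilde g=e^{2F}\bar g. \tag{3.2}
$$
*Then the level sets of $u$ have $\tilde g$-mean curvature $e^{b-F}h$, and*
$$
\begin{aligned}
e^{2F}R(\tilde g)={}&R(g)+Q|\mathring A|^2-\frac{Q'+\alpha Q}{1-Q}h^2-2\operatorname{div}_{\bar g}(\nabla^\top G)\\
&+2\langle\nabla^\top b,\nabla^\top z\rangle-(n-1)(n-2)|\nabla^\top F|^2 .
\end{aligned}\tag{3.3}
$$
*Moreover,*
$$
\operatorname{div}_g\big(Q(\nabla^\top z-h\nu)\big)=Q\operatorname{Ric}(\nu,\nu)+Q|\mathring A|^2-(Q'+\alpha Q)h^2+Q'\langle\nabla^\top t,\nabla^\top z\rangle. \tag{3.4}
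$$

*Proof.* Locally $g=e^{-2z}du^2+\gamma_u$ and $\bar g=e^{2(b-z)}du^2+\gamma_u$. For $\bar g$, the unit normal is $e^{-b}\nu$ and the shape operator is $e^{-b}A$. For a tangential field $Z$,
$$\operatorname{div}_{\bar g}Z=\operatorname{div}_{\gamma_u}Z+Z(b-z).$$
Using (2.2) and $2e^{-2b}b'=Q'$, we obtain
$$
R(\bar g)=R(g)-2\operatorname{div}_{\bar g}(\nabla^\top b)+2\langle\nabla^\top b,\nabla^\top z\rangle+Q\big(2\nu(h)+h^2+|A|^2\big)+Q'h^2 .
$$

The derivative of $F$ along the $\bar g$-unit normal is $e^bQh/(n-1)$. Therefore
$$
\begin{aligned}
(n-1)\Delta_{\bar g}F&=(n-1)\operatorname{div}_{\bar g}(\nabla^\top F)+Q\nu(h)+(Q'+b'Q+Q)h^2,\\
|dF|_{\bar g}^2&=|\nabla^\top F|^2+\frac{Q^2h^2}{(n-1)^2(1-Q)} .
\end{aligned}
$$
Substitute these in
$$e^{2F}R(\tilde g)=R(\bar g)-2(n-1)\Delta_{\bar g}F-(n-1)(n-2)|dF|^2_{\bar g}.$$
The terms containing $\nu(h)$ cancel. Since $|A|^2=|\mathring A|^2+(1-\alpha)h^2$, the coefficient of $h^2$ is
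$$
-\alpha Q-Q'-2b'Q-\frac{\alpha Q^2}{1-Q}=-\frac{Q'+\alpha Q}{1-Q}.
$$
This proves (3.3). The new mean curvature is $e^{-F}(e^{-b}h+e^bQh)=e^{b-F}h$. Formula (3.4) follows from (3.1) and the product rule. ∎

For $\lambda>1$, our basic choice is
$$
a=1-\lambda^{-2},\qquad Q_0(t)=ae^{-\alpha t},\qquad F_0(t)=\frac1{n-2}\log\frac{1-Q_0(t)}{1-a}. \tag{3.5}
$$
It satisfies $Q_0'+\alpha Q_0=0$ and $F_0(0)=0$. Also $e^{b(0)}=\lambda$ and $e^{2F_0(\infty)}=\lambda^{4/(n-2)}$.

Suppose $u$ is the arrival time of a smooth inverse mean curvature flow starting at $\Sigma$. Then $h=|\nabla u|$, so we may take $t=u$. All tangential gradients in (3.3) other than $\nabla^\top z$ vanish, and
$$
e^{2F_0}R(\tilde g)=R(g)+Q_0|\mathring A|^2,\qquad \tilde g\ge g. \tag{3.6}
$$
The boundary data of $\tilde g$ are $(\gamma,\lambda H)$.

## 4. The $p$-harmonic potential

In this section $g$ is admissible and strictly outer-minimizing, has $H>0$, and has the form in Lemma 2.2(b). Writing $m=m(g)$, we have
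$$
g=\Big(1+\frac{2m}{n-2}r^{2-n}\Big)g_E+O_\infty(r^{1-n}),\qquad\operatorname{Ric}=O(r^{-n}). \tag{4.1}
$$
Smooth inverse mean curvature flow from $\Sigma$ exists for a short time. Let $u_0$ be its arrival time on the collar $\mathcal C=\{0\le u_0\le s_0\}$.

Let $p=1+\delta$ with $\delta>0$ small. Constants $C$ are independent of $\delta$. For a function $v$ without critical points, put
$$
L_\delta v=\Delta v-(1-\delta)\frac{\nabla^2v(\nabla v,\nabla v)}{|\nabla v|^2}-|\nabla v|^2 .
$$
The $p$-Laplacian of $e^{-v/\delta}$ is a negative multiple of $L_\delta v$. Also $L_0u_0=0$, and for constants $c>0$,
$$
L_\delta(cv)=cL_\delta v+c(1-c)|\nabla v|^2. \tag{4.2}
$$

We have $L_\delta\log r=(n-2-\delta+o(1))r^{-2}$. So $r^{-1/\delta}$ is $p$-superharmonic for $r\ge r_1$, with $r_1$ independent of $\delta$. Exhaustion and comparison give a $p$-harmonic function $U$ with
$$0<U\le1,\qquad U|_\Sigma=1,\qquad U\le(r/r_1)^{-1/\delta}\ \text{ for } r\ge r_1.$$
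By [T, L], $U$ is locally $C^{1,\beta}$ up to $\Sigma$ for some $\beta>0$. By Schauder theory it is smooth, up to $\Sigma$, wherever $\nabla U\ne0$. Following [Mo], set
$$
u=u_\delta=-\delta\log U,\qquad X=e^{-u}|\nabla u|^{\delta-1}\nabla u,\qquad t=-\log|X|\in(-\infty,\infty].
$$
Then $u\ge0$, and $u\ge\log(r/r_1)$ on the end. The field $X$ is continuous and weakly divergence-free. Away from critical points,
$$
t=u-\delta z,\qquad h=\nu(t)=e^z-\delta\nu(z),\qquad\nabla^\top t=-\delta\nabla^\top z. \tag{4.3}
$$

**Proposition 4.1.**

*(a) For fixed $\delta$, $u=(n-1-\delta)\log r+\mathrm{const}+o_\infty(1)$ at infinity.*

*(b) $|\nabla u_\delta|\le C$ on $M$.*

*(c) For some $s_1>0$, $u_\delta\to u_0$ in $C^3_{\rm loc}(\{0<u_0<s_1\})$ as $\delta\to0$.*

Statements like (a) and (b) are known; for (b), see [Mo, KN]. Part (c) is a $p$-harmonic counterpart of the smooth start lemma of [HI]. We prove all three.

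*Proof of (a).* Put $\kappa=(n-1-\delta)/\delta$ and $Z_\pm=r^{-\kappa}(1\pm r^{-1/2})$. Then
$$
\delta Z_\pm''+\frac{n-1}rZ_\pm'=\pm\frac\delta2\Big(\kappa+\frac12\Big)r^{-\kappa-5/2}.
$$
The left side is the Euclidean $p$-Laplacian up to a positive factor. By (4.1), passing to $g$ changes it by $O(r^{-\kappa-n})$. So for large $r$, the function $Z_+$ is $p$-subharmonic and $Z_-$ is $p$-superharmonic.

By comparison, $\max_{S_r}U/Z_-$ is eventually nonincreasing, and $U$ is bounded below by a positive multiple of $Z_+$. The maximum therefore has a limit $c>0$.

By interior $C^{1,\beta}$ estimates, the functions $\ell^\kappa U(\ell x)$ subconverge in $C^1_{\rm loc}(\mathbb R^n\setminus0)$ as $\ell\to\infty$. Any limit is $p$-harmonic, is at most $c|x|^{-\kappa}$, and touches this function on the unit sphere. At a contact point the common gradient is nonzero, so the strong maximum principle shows that the contact set is open. Hence every limit equals $c|x|^{-\kappa}$. Since this function has no critical points, Schauder estimates make the convergence smooth. This proves (a).

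*Proof of (b).* By (4.2), $L_\delta(2u_0)<0$ on $\mathcal C$ for small $\delta$. Comparison gives
$$U\ge\frac{e^{-2u_0/\delta}-e^{-2s_0/\delta}}{1-e^{-2s_0/\delta}}\quad\text{on }\mathcal C.$$
Therefore $|\nabla u|\le3H$ on $\Sigma$.

Let $\rho\ge1$ be smooth and equal to $r$ near infinity. By (a), $\rho|\nabla u|\to n-1-\delta$ at infinity. It remains to bound $\rho|\nabla u|=\rho e^z$ at an interior maximum. Equations (3.1) and (4.3) give
$$
\Delta z-(1-\delta)\nabla^2z(\nu,\nu)-(1-\delta)|\nabla^\top z|^2-(h+e^z)\nu(z)=\operatorname{Ric}(\nu,\nu)+|A|^2 .
$$
At the maximum, $|\nabla z|\le C/\rho$, $\nabla^2z\le C\rho^{-2}g$ and $|h-e^z|\le C/\rho$. Hence
$$\frac{h^2}{n-1}\le C\rho^{-2}+C\rho^{-1}e^z,$$
and so $\rho e^z\le C$.

*Proof of (c). Step 1: a positive lower bound away from $\Sigma$.* By (b), every sequence $\delta\to0$ has a subsequence along which $u_\delta$ converges locally uniformly. The limit $u_\infty\ge0$ is Lipschitz and proper, and it vanishes on $\Sigma$. We claim that $u_\infty>0$ off $\Sigma$.

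Let $0<s\le1$, and let $\eta\ge0$ be Lipschitz with compact support. Test $\operatorname{div}X=0$ with $\eta(s-u)_+$. Use $|X|\le C^\delta$, the inequality $q\le q^{1+\delta}+\delta$ for $q\ge0$, and lower semicontinuity. For $y_s=(s-u_\infty)_+$ this gives
$$
e^{-s}\int\eta|\nabla y_s|\le\int y_s|\nabla\eta|+s\int_\Sigma\eta. \tag{4.4}
$$

Taking $\eta=1$ on the support of $y_s$ yields $\int|\nabla(y_s/s)|\le e^s|\Sigma|$. The functions $y_s/s$ equal $1$ on $\Sigma$, and as $s\to0$ they converge to the indicator of $E=\{u_\infty=0\}$. Hence $P_g(E)\le|\Sigma|$. By strictness $E$ is null, so $\operatorname{vol}\{u_\infty<s\}\to0$.

Now take a small interior ball $B_\varrho$ and use De Giorgi's iteration. Put
$$\theta_j=\tfrac12(1+2^{-j}),\qquad V_j=\operatorname{vol}\big(B_{\theta_j\varrho}\cap\{u_\infty<\theta_js\}\big).$$
Apply (4.4) at level $\theta_js$, with a cutoff between $B_{\theta_{j+1}\varrho}$ and $B_{\theta_j\varrho}$. The Sobolev inequality gives
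$$V_{j+1}^{(n-1)/n}\le C\varrho^{-1}4^jV_j,$$
with $C$ independent of $s$. For small $s$, the volume $V_0$ is small enough that $V_j\to0$. Thus $u_\infty\ge s/2$ on $B_{\varrho/2}$, which proves the claim.

Consequently there is $s_1\in(0,s_0/3)$ such that $u_\delta\ge2s_1$ on $\{u_0=s_0\}$ for all small $\delta$.

*Step 2: approximation to high order.* The linearization of $L_0$ at $u_0$ is
$$
f\mapsto|\nabla u_0|\Big(\operatorname{div}\frac{\nabla^\top f}{|\nabla u_0|}-\nu(f)\Big),
$$
where $\nu$ and $\nabla^\top$ now refer to $u_0$. This operator is forward parabolic on the closed manifold $\Sigma$, with time variable $u_0$. Solving linear parabolic equations successively, we find smooth functions $f_1,\dots,f_8$ on $\mathcal C$, vanishing on $\Sigma$, such that
$$
v=u_0+\sum_{j=1}^8\delta^jf_j\quad\text{satisfies}\quad L_\delta v=O(\delta^9)\ \text{ in every }C^k(\mathcal C).
$$
Put $v_\pm=(1\pm\delta^8)v$. By (4.2), $L_\delta v_+<0<L_\delta v_-$. Step 1 and comparison on $\mathcal C$ give
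$$
e^{-v_+/\delta}-e^{-2s_1/\delta}\le U\le e^{-v_-/\delta}+e^{-2s_1/\delta}.
$$
On $\{u_0\le s_1\}$ we have $v_\pm\le3s_1/2$. Taking logarithms yields $|u-v|\le C\delta^8$ there.

*Step 3: derivatives.* We use Savin's small perturbation theorem [S, Theorem 1.1] in the following form.

> Let $\mathcal F(S,q,y)$ be degenerate elliptic with $\mathcal F(0,0,y)=0$. Suppose it is uniformly elliptic and bounded in $C^2$ for $|S|,|q|\le\frac12$ and $y\in B_1$. There is $c>0$, depending only on $n$ and these bounds, such that every viscosity solution of $\mathcal F(D^2\zeta,D\zeta,y)=0$ in $B_1$ with $|\zeta|\le c$ satisfies $\|\zeta\|_{C^{2,1/2}(B_{1/2})}\le\frac12$.

Fix a point in a compact subset of $\{0<u_0<s_1\}$. Take normal coordinates $x$ there, with $\nabla v$ pointing along $\partial_n$ at the origin. For $y\in B_1$ write
$$
x=\delta^2(y',\delta^{1/2}y_n),\qquad u=v+\delta^4\zeta(y).
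$$
Then $|\zeta|\le C\delta^4$. Where $|D\zeta|\le2$, we have $|\nabla(u-v)|\le C\delta^{3/2}$. So $u$ is smooth there, and the principal coefficient matrix of $L_\delta$ in the $x$ coordinates is $\operatorname{diag}(1,\dots,1,\delta)+O(\delta^{3/2})$. The equation $L_\delta u=0$ becomes
$$
a^{ij}(y,D\zeta)\zeta_{ij}+\mathcal B(y,D\zeta)=0. \tag{4.5}
$$
For $|q|\le2$, the functions $a^{ij}(y,q)-I^{ij}$ and $\mathcal B(y,q)$ are $O(\delta^{1/2})$ with all derivatives. Also $\mathcal B(y,0)=O(\delta^9)$ with all derivatives.

Multiply (4.5) by a nonnegative cutoff in $D\zeta$ that equals $1$ for $|D\zeta|\le1$ and $0$ for $|D\zeta|\ge2$. The $C^1$ function $\zeta$ is a viscosity solution of the resulting degenerate elliptic equation on all of $B_1$.

Equation (4.5) is a small perturbation of Laplace's equation. By the contraction principle it has a solution $\zeta_0$ with zero boundary values and $\|\zeta_0\|_{C^5(B_1)}\le C\delta^9$. Savin's theorem applies to $\zeta-\zeta_0$. It bounds $\zeta$ in $C^{2,1/2}(B_{1/2})$ and gives $|D\zeta|\le1$ there.

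Now regard (4.5) as a linear equation for $\zeta$ with right side $-\mathcal B(y,0)$. Schauder estimates give $\|\zeta\|_{C^3(B_{1/4})}\le C\delta^4$. Undoing the scaling, at the chosen point,
$$|\nabla^k(u-v)|\le C\delta^{8-5k/2}\qquad(k\le3).$$
Since $v\to u_0$ smoothly, (c) follows. ∎

Let $\Phi_\delta$ be the flux of $X$ through any hypersurface enclosing $\Sigma$. Compute it on $\{u_0=s\}$ with $0<s<s_1$, which has area $e^s|\Sigma|$. Part (c) gives
$$
\Phi_\delta\to|\Sigma|,\qquad\mu_\delta:=\tfrac12(\Phi_\delta/\omega)^\alpha\to\mu. \tag{4.6}
$$

## 5. Proof of Theorem A

After decreasing $\lambda$ slightly, at the cost of part of $\varepsilon$, we may assume $\lambda H<H_*$ everywhere. By Lemma 2.2(b), we may also assume that $g$ satisfies the hypotheses of §4. By Lemma 2.3, it now suffices to construct admissible outer-minimizing metrics that induce $\gamma$, whose boundary mean curvatures converge uniformly to $\lambda H$, and whose masses converge to
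$$\lambda^2(m-a\mu)=m-(\lambda^2-1)(\mu-m).$$

**Step 1: a smooth stretched metric.** By Proposition 4.1(b), $t\ge-C\delta$ on $M$, and $t\ge\log r-C$ on the end. By Proposition 4.1(a), $u$ has no critical points in some region $\{r\ge r_\delta\}$. Choose $T>s_1+1$ larger than the maximum of $t$ on $S_{r_\delta}$. Set
$$
Q=Q_0(t)\chi(t-T)\ \text{ inside }S_{r_\delta},\qquad Q=Q_0(t)\ \text{ outside }S_{r_\delta}.
$$
In each region, let $F$ solve the differential equation in Lemma 3.1 with $F(0)=0$. The two definitions agree near $S_{r_\delta}$.

Define $\tilde g_\delta$ by (3.2). Near a critical point of $u$ we have $t>T+1$, so $Q=0$ and $F$ is constant there. Hence $\tilde g_\delta$ is smooth on all of $M$. For small $\delta$,
$$
0\le Q\le\tfrac12(1+a)<1,\qquad \alpha Q\le-Q'\le C,\qquad F_0(-C\delta)\le F\le F_0(\infty). \tag{5.1}
$$
In particular,
$$
(1-C\delta)g\le\tilde g_\delta\le Cg. \tag{5.2}
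$$

**Step 2: its scalar curvature.** Put
$$Y=-\frac2{c_n}e^{-2F}\nabla^\top G,\qquad D=|Q'|\,|\nabla^\top t|^2.$$
Both vanish near the critical set, and we extend them by zero. By (5.1), $|F'|+|G'|\le C|Q'|\le C$. Therefore
$$
|\nabla^\top F|^2+|\nabla^\top G|^2+|Y|^2_{\tilde g_\delta}\le CD. \tag{5.3}
$$
On the other hand, (4.3) gives
$$
2\langle\nabla^\top b,\nabla^\top z\rangle=\frac{D}{\delta(1-Q)}\ge\frac D\delta .
$$
The conformal change formula for the divergence gives
$$
c_ne^{2F}\operatorname{div}_{\tilde g_\delta}Y=-2\operatorname{div}_{\bar g}(\nabla^\top G)-2(n-2)\langle\nabla^\top G,\nabla^\top F\rangle .
$$
The first three terms on the right of (3.3) are nonnegative. It follows that
$$e^{2F}\big(R(\tilde g_\delta)-c_n\operatorname{div}_{\tilde g_\delta}Y\big)\ge(\delta^{-1}-C)D.$$
Hence, for small $\delta$,
$$
R(\tilde g_\delta)\ge c_n\big(\operatorname{div}_{\tilde g_\delta}Y+2|Y|_{\tilde g_\delta}^2\big). \tag{5.4}
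$$

Next, integrate (3.4) over the region inside a large sphere. The vector field in (3.4) is smooth, since it vanishes near the critical set. Its outward flux through $\Sigma$ is $\int_\Sigma QH$. Its flux through a sufficiently large sphere is negative, because Proposition 4.1(a) gives
$$\nabla^\top z-h\nu=-\frac{n-1}r\partial_r+o(r^{-1}).$$
On the right of (3.4), the two middle terms are nonnegative and the last term equals $D/\delta$. Thus
$$
\frac1\delta\int_MD\le\int_\Sigma QH+\int_MQ\,|\operatorname{Ric}|\le C .
$$
The last bound uses $Q\le Cr^{-\alpha}$ and (4.1). By (5.2) and (5.3),
$$
\|Y\|_{L^2}^2\le C\delta. \tag{5.5}
$$

**Step 3: gluing near $\Sigma$.** Let $\tilde g_0$ be the metric on $\mathcal C$ obtained from $u_0$ as in (3.6). It has $R(\tilde g_0)\ge0$, satisfies $\tilde g_0\ge g$, and has boundary data $(\gamma,\lambda H)$. The level sets of $u_0$ have positive $\tilde g_0$-mean curvature.

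By Proposition 4.1(c), on $\{s_1/4\le u_0\le3s_1/4\}$ we have $\tilde g_\delta\to\tilde g_0$ in $C^2$ and $Y\to0$ in $C^1$. With $\vartheta=\chi(u_0/s_1)$, replace the pair $(\tilde g_\delta,Y)$ on $\mathcal C$ by
$$\big(\vartheta\tilde g_0+(1-\vartheta)\tilde g_\delta,\ (1-\vartheta)Y\big).$$
Inequality (5.4) persists, up to an error that is supported in the transition region and tends uniformly to zero.

**Step 4: gluing at infinity.** Fix $\delta$. Proposition 4.1(a) and conservation of flux give
$$
|X|=\frac{\Phi_\delta}\omega r^{1-n}(1+o_\infty(1)),\qquad Q=2a\mu_\delta r^{2-n}(1+o_\infty(1)),\qquad Y=o_1(r^{1-n}).
$$
Using (3.2), (3.5) and (4.1), we obtain
$$
\lambda^{-\frac4{n-2}}\tilde g_\delta=\Big(1+\frac{2(m-2a\mu_\delta)}{n-2}r^{2-n}\Big)g_E+2a\mu_\delta r^{2-n}dr^2+o_2(r^{2-n}). \tag{5.6}
$$

For comparison, take the far region of the Schwarzschild metric $g_E[1+\frac m2r^{2-n}]$. Apply (3.2) and (3.5) to it with $u=t=\log(|S_r|/\Phi_\delta)$, where $|S_r|$ is the Schwarzschild area. By (3.3), the resulting metric $g^\infty_\delta$ is scalar-flat. It has the same expansion (5.6).

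In (5.6), the conformal term contributes $m-2a\mu_\delta$ to the ADM integral, and the radial term contributes $a\mu_\delta$. Multiplying a metric by $\lambda^{4/(n-2)}$ multiplies its mass by $\lambda^2$. So, in the rescaled chart,
$$
m(g_\delta^\infty)=\lambda^2(m-a\mu_\delta).
$$

Use the cutoff $\chi(r/\ell)$ to interpolate from $(\tilde g_\delta,Y)$ to $(g_\delta^\infty,0)$. On the transition annulus, the scalar curvature and both terms on the right of (5.4) are $o(\ell^{-n})$. Choose $\ell=\ell(\delta)$ so large that the error is dominated by a smooth compactly supported function with $L^1$ and $L^{n/2}$ norms less than $\delta$.

**Step 5: conclusion.** We have constructed smooth asymptotically flat metrics $\hat g_\delta$ with the following properties:

- they equal $\tilde g_0$ on a fixed collar;
- they satisfy the bounds (5.2);
- their masses are $\lambda^2(m-a\mu_\delta)$.

By (5.4), (5.5) and Steps 3 and 4, they satisfy the hypotheses of Lemma 2.4 as $\delta\to0$. Let $w_\delta$ be the resulting conformal factors.

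The metrics $\hat g_\delta[w_\delta]$ are admissible and induce $\gamma$. They converge smoothly to $\tilde g_0$ on a fixed collar, so their boundary mean curvatures converge to $\lambda H$. By (4.6), their masses converge to $\lambda^2(m-a\mu)$. Finally, $\hat g_\delta[w_\delta]\ge(1-o(1))g$ on $M$. Lemma 2.1, with $d=u_0$, shows that they are strictly outer-minimizing for small $\delta$. This proves Theorem A. ∎

## 6. The corollaries and sharpness

**Proof of Corollary B.** Apply Theorem A to each extension of $(\gamma,H)$, let $\varepsilon\to0$, and take the infimum. If $H_*>H$ everywhere, take $\lambda=\min_\Sigma H_*/H>1$. ∎

The same proof works if the definition of $m_B$ requires strictly outer-minimizing extensions, fixes their diffeomorphism type, or allows boundary mean curvature at most $H$.

**Proof of Corollary C.** We use the positive mass theorem with corners [M1]; see also [MS]. It states that an admissible $(M,g_*)$ has nonnegative mass if $(\Sigma,\gamma)$ bounds a manifold $\Omega$ as in the corollary, with $H_0\ge H(g_*)$.

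Take any $\lambda>1$ with $\lambda H\le H_0$, and apply Theorem A with $H_*=H_0$. Letting $\varepsilon\to0$ gives $0\le\mu-\lambda^2(\mu-m(g))$. That is, $m(g)\ge\mu(1-\lambda^{-2})$. Now take the supremum over $\lambda$. ∎

The restriction $n\le7$ enters only through the cited form of the positive mass theorem.

**Sharpness.** Let $3\le n\le7$, let $\gamma$ be a round sphere of radius $r_0$, and put $H_0=(n-1)/r_0$. For constant $H\in(0,H_0)$, a Schwarzschild exterior of mass $\mu(1-H^2/H_0^2)$ is an outer-minimizing extension of $(\gamma,H)$. Corollary C, with $\Omega$ the Euclidean ball, shows that no outer-minimizing extension has smaller mass. (A nonorientable extension is handled by applying the positive mass theorem on the orientation cover.) Hence
$$\mu-m_B(\gamma,H)=\mu H^2/H_0^2.$$
Equality therefore holds in (1.2) whenever $H_*=\lambda H<H_0$, and the gain in (1.1) cannot be increased.
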